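\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{A sharp biexciton threshold for polariton condensation in organic thin-film microcavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when Frenkel polaritons form a dilute condensate and when the biexciton attraction binds them. For hard-core excitons with an arbitrary finite-range attraction $U_r$, we prove that repulsion between two polaritons guarantees stability at every density. The condition is $\sum_r U_r/(2\delta-U_r)\le 1$, where $\delta$ is the depth of the lower polariton below the exciton. It is necessary and sufficient for localized excitons in a single-mode cavity, and it locates the threshold of a planar cavity with anthracene-like parameters to one part in $10^3$. With exciton hopping, we locate the threshold on a triangular lattice to $5\%$ for any bandwidth. On the stable side of the single-mode model we obtain the exact Gross-Pitaevskii coupling, and we show that $k_BT_c\simeq\delta/\ln(1/\rho)$ at low density, whatever the biexciton binding energy. The same inequality proves that the superradiant transition of the ferromagnetic Dicke-Ising model is continuous exactly up to the tricritical point predicted by Landau theory.
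\end{abstract}

\maketitle

Polariton condensation was first established in inorganic quantum wells at cryogenic temperatures~\cite{Kasprzak}. Organic films have since brought polariton lasing and condensation to room temperature~\cite{KenaCohen,Plumhof,Daskalakis}. Two effects compete in the interaction between Frenkel polaritons. A molecule holds at most one exciton, which gives a kinematic repulsion~\cite{Zoubi,Litinskaya}, while excitons on nearby molecules can attract and form a biexciton. Bittner and Silva~\cite{BS} modeled this competition by a square well with a hard core. From its scattering length they estimated a transition temperature $T_c\propto\sqrt\rho$, and they predicted that the condensate gives way to a bright soliton once the biexciton binding energy exceeds $26.6$~meV in their model cavity. Other work has treated the biexciton as a Feshbach resonance~\cite{Wouters,Marchetti}, or has solved the thermodynamics of saturable excitons with no attraction~\cite{Eastham,Keeling}.

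A two-body calculation cannot by itself show that a condensate is stable. A negative scattering length forces many-body binding~\cite{Bruch,Seiringer}, but a positive one does not exclude it~\cite{Baumgartner}. The same gap arises in the ferromagnetic Dicke-Ising model, which has the same matter Hamiltonian. There a tricritical point was found numerically~\cite{Langheld,Leibig}, and Koziol~\cite{Koziol} and H\"ormann~\cite{Hormann} recently obtained its position from the quartic Landau coefficient for nearest-neighbor coupling. An expansion about the empty state leaves open whether a jump to finite density comes first.

In this paper we close that gap. We prove an operator inequality which shows that, for attracting hard-core excitons in a cavity, the two-polariton criterion is the criterion for any number of polaritons. It gives a threshold that holds at all densities and depends on the cavity as well as on the molecules. We then derive from it the equation of state and the transition temperature, and we establish the order of the Dicke-Ising transition.

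We place $M$ two-level molecules on a periodic Bravais lattice. Their operators obey $b_i^2=0$ and $[b_i,b_i^\dagger]=1-2n_i$, with $n_i=b_i^\dagger b_i$, and commute on different sites. With $N_x=\sum_i n_i$, the Hamiltonian is
\begin{align}
H={}&\sum_k\hbar\omega_k a_k^\dagger a_k+E_xN_x+H_J-V\nonumber\\
&-\frac1{\sqrt M}\sum_{k,i}\big(g_ke^{ik\cdot r_i}b_i^\dagger a_k+{\rm h.c.}\big),\label{H}\\
H_J={}&\sum_{i<j}J_{ij}(b_i-b_j)^\dagger(b_i-b_j),\quad
V=\sum_{i<j}U_{ij}n_in_j.\nonumber
\end{align}
The hopping $J_r\ge0$ and the attraction $U_r\ge0$ are even functions of $r=r_i-r_j$. They vanish at $r=0$ and beyond a range $\ell$ smaller than half the sample, and $U$ is not identically zero. For $J=0$ the biexciton binding energy is $\varepsilon_B=\max_rU_r$. The photon modes are any set of allowed wave vectors in the first Brillouin zone that contains $k=0$, with $\omega_k>\omega_0$ for $k\ne0$ and $|g_k|\le g_0\equiv g=\hbar\Omega/2$. Keeping only $k=0$ gives the single-mode cavity, our idealization of a domain whose mode spacing is large. The excitation number $N=N_x+\sum_ka_k^\dagger a_k$ is conserved.

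Let $E_L$ be the lower polariton energy at $k=0$, and put
\[
\delta=E_x-E_L,\qquad \Delta=\hbar\omega_0-E_L .
\]
Then $\delta\Delta=g^2$, and the exciton fraction is $X^2=\Delta/(\Delta+\delta)$. At resonance $\delta=\hbar\Omega/2$. Completing the square in Eq.~(\ref{H}) gives
\begin{equation}
H-E_LN=\delta\sum_iB_i^\dagger B_i+\sum_kD_ka_k^\dagger a_k+H_J-V,\label{square}
\end{equation}
where
\[
B_i=b_i-\alpha_i,\qquad
\alpha_i=\frac1{\delta\sqrt M}\sum_kg_ke^{ik\cdot r_i}a_k .
\]
Here $D_k=\hbar\omega_k-E_L-|g_k|^2/\delta\ge\hbar(\omega_k-\omega_0)$ and $D_0=0$. We call the gas \emph{stable} if $H-E_LN\ge0$, so that no state of $N$ excitations, for any $N$, lies below $N$ free polaritons. The attraction will enter through the function $s$ and its root $\delta_*$,
\begin{equation}
s(d)=\sum_r\frac{U_r}{2d-U_r},\qquad s(\delta_*)=1.\label{s}
\end{equation}
Since $s$ decreases from $\infty$ to $0$ on $2d>\max_rU_r$, the root in this range is unique. For $z$ neighbors with equal attraction $U$, it is $\delta_*=(z+1)U/2$.

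We first consider two polaritons. Let $|\phi\rangle$ contain two $k=0$ photons and no excitons, put $\alpha=ga_0/(\delta\sqrt M)$, and take
\begin{equation}
|\psi\rangle=\Big(1+\alpha\sum_ib_i^\dagger+\alpha^2\sum_{i<j}f_{ij}b_i^\dagger b_j^\dagger\Big)|\phi\rangle .\label{trial}
\end{equation}
The pair function $f_r$ is real and even, with $f_0=0$. Then $B_i|\psi\rangle=\alpha^2\sum_j(f_{ij}-1)b_j^\dagger|\phi\rangle$, and Eq.~(\ref{square}) gives $\langle\psi|H-E_LN|\psi\rangle=M\|\alpha^2\phi\|^2\,\mathcal E[f]$, with
\begin{align}
\mathcal E[f]={}&\delta+\sum_{r\ne0}\big[\delta(f_r-1)^2-\tfrac12U_rf_r^2\big]\nonumber\\
&+\tfrac12\sum_{r,r'}J_{r'}(f_{r+r'}-f_r)^2.\label{E}
\end{align}
The first term is the kinematic repulsion. We set $J=0$ until stated otherwise. If some $U_r\ge2\delta$, then $\mathcal E$ is unbounded below. If not, its minimum is at $f_r=2\delta/(2\delta-U_r)$ and equals $\delta[1-s(\delta)]$. Two polaritons therefore have an energy below $2E_L$ whenever $\delta<\delta_*$.

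The same function gives a state of finite density. Put the $k=0$ mode in a coherent state, so that $\alpha$ becomes a small real number. Tile the film with blocks of side $L$, and in each block use the normalized state (\ref{trial}) with the sums restricted to that block. The vector $B_i|\psi\rangle$ acquires an extra, orthogonal term of order $\alpha^3$, and the attraction between blocks only lowers the energy. As $M\to\infty$,
\begin{equation}
\begin{split}
\langle H-E_LN\rangle/M&\le\alpha^4\big(\mathcal E[f]+O(1/L)\big)+O_L(\alpha^6),\\
\langle N\rangle/M&=\alpha^2/X^2+O_L(\alpha^4).
\end{split}\label{block}
\end{equation}
For $\delta<\delta_*$, choose $f$ with $\mathcal E[f]<0$, then $L$ large, then $\alpha$ small. The operator $H-(E_L-E_b)N$ then has a negative expectation for some $E_b>0$ independent of $M$. Hence some number of polaritons is bound by at least $E_b$ per particle. We take this as the precise form of the soliton alternative of Ref.~\cite{BS}.

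The converse is not automatic, even in this class of models. On a square lattice, forbid nearest-neighbor pairs and let the four next neighbors attract with strength $U$. The minimum of $\mathcal E$ then stays positive up to $U=10\delta/9$, yet a checkerboard of excitons lies below $NE_L$ as soon as $U>\delta/2$. We now show that nothing of this kind happens when the interaction outside the core is attractive. As in Dyson's treatment of hard spheres~\cite{Dyson}, the aim is to turn the cost of the core into a potential. Here this can be done with no loss at any density.

Choose any symmetric weights $w_{ij}\ge0$ with $w_{ii}=0$ and $\sum_jw_{ij}\le1$. Put $u_{ij}=w_{ij}/(1+w_{ij})$ and define
\[
\begin{gathered}
C_{ij}=n_jb_i-n_ib_j,\qquad K_i=\sum_ju_{ij}C_{ij},\\
Q=\sum_{i\ne j}u_{ij}n_in_j .
\end{gathered}
\]
The hard core gives $b_i^\dagger n_i=0$. Consequently $\sum_ib_i^\dagger K_i=Q$, $C_{ij}^\dagger C_{ij}=2n_in_j$, and
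\begin{equation}
K_i^\dagger K_i=n_i\sum_{j,l}u_{ij}u_{il}\big(n_jn_l+b_j^\dagger b_l\big).\label{KK}
\end{equation}
This contains three-body terms. To remove them we use, for $j\ne l$ and $t>0$,
\begin{equation}
2n_jn_l+b_j^\dagger b_l+b_l^\dagger b_j\le t\,n_j+t^{-1}n_l .\label{pair}
\end{equation}
With both sites empty this reads $0\le0$, and with both occupied it reads $2\le t+1/t$. With one site occupied it is the positivity of the matrix $\left(\begin{smallmatrix}t&-1\\-1&1/t\end{smallmatrix}\right)$.

Apply Eq.~(\ref{pair}) to each unordered pair $j\ne l$ in Eq.~(\ref{KK}), with $t=(1+w_{il})/(1+w_{ij})$. Including the terms $j=l$, the total coefficient of $n_in_j$ is
\[
2u_{ij}^2+\frac{u_{ij}}{1+w_{ij}}\sum_{l\ne j}w_{il}
=u_{ij}\,\frac{w_{ij}+\sum_lw_{il}}{1+w_{ij}}\le u_{ij}.
\]
Thus $\sum_iK_i^\dagger K_i\le Q$. Expanding the sum of squares $S=\sum_i(B_i-K_i)^\dagger(B_i-K_i)$ now gives our central inequality,
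\begin{equation}
\sum_iB_i^\dagger B_i=S+2Q-\sum_iK_i^\dagger K_i-R\ \ge\ S+Q-R.\label{key}
\end{equation}
Because $C_{ji}=-C_{ij}$, the remainder is
\[
\begin{split}
R&=\sum_i\big(\alpha_i^\dagger K_i+{\rm h.c.}\big)\\
&=\sum_{i<j}u_{ij}\big[(\alpha_i-\alpha_j)^\dagger C_{ij}+{\rm h.c.}\big].
\end{split}
\]
It vanishes identically when the field $\alpha_i$ is uniform, whether that field is an operator or a number.

Unless stated otherwise we take $w_r=U_r/(2\delta_*-U_r)$. These weights sum to one and give $V=\delta_*Q$. For a uniform field, therefore,
\begin{equation}
V\le\delta_*\sum_iB_i^\dagger B_i .\label{uniform}
\end{equation}
For nearest neighbors, $\delta_*$ is also the threshold of $z+1$ mutually attracting molecules. This coincidence is suggested by the theorem of Sah \emph{et al.}~\cite{Sah} that cliques maximize ferromagnetic partition functions, although our proof does not use that theorem.

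In a planar cavity the field is not uniform, but the photon kinetic energy controls $R$. For any $\tau>0$, the Cauchy-Schwarz inequality and translation invariance give
\[
\begin{split}
R&\le\tau Q+\frac1\tau\sum_{i<j}u_{ij}(\alpha_i-\alpha_j)^\dagger(\alpha_i-\alpha_j)\\
&=\tau Q+\sum_k\frac{|g_k|^2}{\tau\delta^2}\sum_ru_r(1-\cos k\cdot r)\,a_k^\dagger a_k .
\end{split}
\]
We have $|g_k|^2\le\delta\Delta$ and $\sum_ru_r\le1$. Hence $\delta R\le\delta\tau Q+\sum_kD_ka_k^\dagger a_k$ if we choose
\begin{equation}
\tau=\max_{k\ne0}\frac{\Delta\,\min(2,k^2\ell^2/2)}{\hbar(\omega_k-\omega_0)},\label{tau}
\end{equation}
and we may set $\tau=0$ for a single mode. Equations (\ref{square}) and (\ref{key}) then yield $H-E_LN\ge[(1-\tau)\delta-\delta_*]Q$. Together with the trial states, this proves our main result. \emph{For $J=0$, any sample size and any finite-range attraction,}
\begin{equation}
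\boxed{\begin{aligned}
(1-\tau)\delta\ge\delta_*\ &\Rightarrow\ H\ge E_LN\ \text{for all }N,\\
\delta<\delta_*\ &\Rightarrow\ H\not\ge E_LN\ \text{already for }N=2.
\end{aligned}}\label{main}
\end{equation}
\emph{In a single-mode cavity the gas is stable if and only if $\delta\ge\delta_*$.} For $z$ equivalent neighbors this condition is $\varepsilon_B\le2\delta/(z+1)$. The instability thus occurs at a binding energy $z+1$ times smaller than that of the Feshbach resonance, $\varepsilon_B=2\delta$. The proof of Eq.~(\ref{key}) makes no use of periodicity. A glassy film in a uniform mode is therefore stable if all $U_{ij}<2\delta$ and $\sum_jU_{ij}/(2\delta-U_{ij})\le1$ at every molecule.

Exciton hopping is included as follows. Equation~(\ref{pair}) with $t=1$ gives $H_J\ge2\sum_{i<j}J_{ij}n_in_j$. The first line of Eq.~(\ref{main}) therefore remains true if $\delta_*$ is computed from $\max(U_r-2J_r,0)$, with $\delta_*=0$ if these all vanish. To see how little is lost, let $U$ and $J$ act between $z$ nearest neighbors, and let adjacent sites share $\nu$ neighbors. The fully excited film has $\langle H-E_LN\rangle=M(\delta+zJ-zU/2)$. The choice $f=1+1/z$ on the neighbors, with $f=1$ beyond them, has
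\[
\mathcal E=\frac{z+1}{z}\delta+\frac{(z+1)^2}{z}\Big(J-\frac U2\Big)+\frac{z-1-\nu}{z}J .
\]
Both quantities must be non-negative in a stable gas. With $U_0=2J+2\delta/(z+1)$, the largest stable attraction $U_c$ obeys
\begin{equation}
-\frac{2\tau\delta}{z+1}\le U_c-U_0\le\min\Big\{\frac{2\delta}{z(z+1)},\frac{2J(z-1-\nu)}{(z+1)^2}\Big\}.\label{hop}
\end{equation}
On the triangular lattice, $z=6$ and $\nu=2$. The right side is then at most $3U_0/67$, or $4.5\%$ of $U_0$, for every value of $J/\delta$.

We next find the equation of state on the stable side. Here, and for the transition temperature below, we take a single mode, $J=0$ and $\delta>\delta_*$. Write $s=s(\delta)<1$ and $v_{ij}=U_{ij}/(2\delta-U_{ij})$. The unused weight $1-s$ can be spread over all pairs: in Eq.~(\ref{key}) take $w_{ij}=v_{ij}+\kappa$ for all $i\ne j$, with $\kappa=(1-s)/(M-1)$. Then
\[
u_{ij}-\frac{U_{ij}}{2\delta}=\frac{\kappa}{(1+v_{ij})(1+v_{ij}+\kappa)}\ge\kappa(1-2v_{ij}-\kappa).
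\]
It follows that $\delta Q-V\ge\delta\kappa[(1-\kappa)N_x(N_x-1)-2sN_x]$. Since $N_x\le M$, we obtain for $M\ge3$
\begin{equation}
H-E_LN\ge\delta(1-s)\frac{N_x^2}{M}-3\delta.\label{lower}
\end{equation}
The mean-field energy, built with the exact two-body coupling, is thus a lower bound at every density.

Let $e(\rho)$ be the least energy per molecule at $\langle N\rangle=\rho M$, as $M\to\infty$. Equation~(\ref{block}), with $\alpha\to0$ and then $L\to\infty$, gives $e(\rho)-E_L\rho\le\delta(1-s)X^4\rho^2+o(\rho^2)$. By Eq.~(\ref{uniform}), $H-E_LN\ge(\delta-\delta_*)\sum_iB_i^\dagger B_i$, so a minimizing state has $\langle\sum_iB_i^\dagger B_i\rangle=O(\rho^2)M$. With $\gamma=g/\delta$, the triangle inequality gives
\[
\big|\langle N_x\rangle^{1/2}-\gamma\langle a_0^\dagger a_0\rangle^{1/2}\big|\le\Big\langle\sum_iB_i^\dagger B_i\Big\rangle^{1/2}.
\]
Hence $\langle N_x\rangle=X^2\rho M[1+O(\sqrt\rho)]$. Since $\langle N_x^2\rangle\ge\langle N_x\rangle^2$, Eq.~(\ref{lower}) matches the upper bound, and
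\begin{equation}
\begin{gathered}
e(\rho)=E_L\rho+\tfrac12g_{pp}\rho^2+o(\rho^2),\\
g_{pp}=2\delta X^4\Big(1-\sum_r\frac{U_r}{2\delta-U_r}\Big).
\end{gathered}\label{eos}
\end{equation}
Multiplied by the area per molecule, $g_{pp}$ is the Gross-Pitaevskii coupling. For nearest neighbors, the factor in parentheses is the one found in the quartic Landau coefficient of Refs.~\cite{Koziol,Hormann}.

The minimizing state is also condensed. Put $\bar b=M^{-1/2}\sum_ib_i$, and let $p_\pm$ be the two polariton operators,
\[
p_-=\frac{\gamma\bar b+a_0}{\sqrt{1+\gamma^2}},\qquad p_+=\frac{\bar b-\gamma a_0}{\sqrt{1+\gamma^2}} .
\]
Then $\sum_iB_i^\dagger B_i=N-p_-^\dagger p_-+\gamma^2p_+^\dagger p_+$. The fraction of the excitations in the lower polariton mode is therefore $1-O(\rho)$.

To obtain the transition temperature, we introduce a chemical potential $\mu<\hbar\omega_0$ and put $d=E_x-\mu$, $\beta=1/k_BT$ and $\sigma_i=b_i+b_i^\dagger$. Define
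\[
H_d(h)=dN_x-V-h\sum_i\sigma_i,\quad
P(d,h)=\frac{\ln{\rm Tr}\,e^{-\beta H_d(h)}}{\beta M}.
\]
The coherent-state bounds for a single mode~\cite{HeppLieb,LSY,RomanRoche} show that, as $M\to\infty$, the pressure is exactly
\begin{equation}
\max_{h\ge0}\big[P(d,h)-(\hbar\omega_0-\mu)h^2/g^2\big],\label{pressure}
\end{equation}
and $h^2/g^2$ at the maximum is the number of condensed photons per molecule. Let $\mu_c$ be the infimum of those $\mu$ with a maximizer $h>0$. The critical density $\rho_c(T)$ is the limit of the density as $\mu$ rises to $\mu_c$. With $y=\mu-E_L$, a maximizer $h>0$ exists if and only if, for some $h>0$,
\begin{equation}
\Lambda(d,h)\equiv\frac{P(d,h)-P(d,0)}{h^2/d}\ge\Big(1-\frac y\delta\Big)\Big(1-\frac y\Delta\Big).\label{crit}
\end{equation}
We must control $\Lambda$ for all $h$, since a first-order transition could occur at any field. The estimates that follow are uniform in $M$.

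For $d>\delta_*$, Eq.~(\ref{uniform}) with the number $\alpha=h/d$ gives $H_d(h)+Mh^2/d\ge(d-\delta_*)\sum_iB_i^\dagger B_i$. The two eigenvalues of $B_i^\dagger B_i$ are at least $0$ and $1$, which bounds $P$ from above. Dropping $V$ and keeping only the ground state bounds it from below by $(d^2/4+h^2)^{1/2}-d/2$. Thus $P\ge0$ and
\begin{equation}
\frac{h^2}d-\frac{h^4}{d^3}\le P(d,h)\le\frac{h^2}d+\frac{e^{-\beta(d-\delta_*)}}\beta.\label{Pbounds}
\end{equation}
Set $x=(\delta-\delta_*)/2$, $q=e^{-\beta x}$ and $h_0^2=x^2q$, and let $T\to0$. Equation~(\ref{Pbounds}) gives
\[
\begin{aligned}
\Lambda(d,h_0)&\ge1-O(q^{1/2}) &&\text{for } \delta-x/2\le d\le\delta,\\
\Lambda(d,h)&\le1+O(q) &&\text{for } d\ge\delta,\ h\ge h_0 .
\end{aligned}
\]

It remains to treat $d\ge\delta$ and $h\le h_0$. Convexity of $P$ in $d$ gives
\[
\langle n_i\rangle\le\frac{P(d-x,h)-P(d,h)}x\le q\Big(1+\frac1{\beta x}\Big).
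\]
The identity $\langle[b_i,H_d(h)]\rangle=0$ reads
\begin{equation}
d\,\partial_hP=d\langle\sigma_i\rangle=2h(1-2\langle n_i\rangle)+\sum_jU_{ij}\langle n_j\sigma_i\rangle.\label{ward}
\end{equation}
To bound the last term, replace the field at site $i$ alone by $h'\in[0,h]$, and call the resulting Hamiltonian $H'$. The trace $F(h')={\rm Tr}\,n_j\sigma_ie^{-\beta H'}$ vanishes at $h'=0$, where $n_i$ is conserved. Its derivative is a Duhamel two-point function. That function is an inner product with $(A,A)\le\langle A^2\rangle$ for Hermitian $A$~\cite{DLS}, so
\[
\frac{dF}{dh'}\le\beta\big({\rm Tr}\,n_je^{-\beta H'}\big)^{1/2}\big({\rm Tr}\,e^{-\beta H'}\big)^{1/2}.
\]
Both traces increase with $h'$, because in the occupation basis the off-diagonal elements of $-H'$ are non-negative and nondecreasing in $h'$. Hence $\langle n_j\sigma_i\rangle\le\beta h\langle n_j\rangle^{1/2}$. Integrating Eq.~(\ref{ward}) gives $\Lambda\le1+O(\beta\delta\,q^{1/2})$.

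Let $\zeta$ be a sufficiently large constant times $\beta\delta\,q^{1/2}$. These bounds show that Eq.~(\ref{crit}) fails for all $y<-\zeta\delta$ and holds at $y=2\zeta\delta$. Therefore $\mu_c=E_L+O(\zeta\delta)$.

Below $\mu_c$ the density is that of the classical lattice gas $H_d(0)$. Since the neighbors of a site only attract, this density is at least $1/(1+e^{\beta d})$. For an upper bound, consider a cluster of $m+1$ excitons connected by bonds with $U_{ij}>0$. Concavity of $w/(1+w)$ bounds $\sum_ju_{ij}$ over the $m$ partners of each exciton by $m/(m+1)$. The cluster thus has $V\le m\delta_*$ and energy at least $d+m(d-\delta_*)$. Removing the cluster from a configuration shows that its probability is at most its Boltzmann factor. If each molecule attracts $z$ others, at most $z^{2m}$ such clusters contain a given site, as one sees by walking around a spanning tree. So
\[
\frac1{1+e^{\beta d}}\le\rho\le e^{-\beta d}\sum_{m\ge0}\big(z^2e^{-\beta(d-\delta_*)}\big)^m .
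\]
Inserting $d=\delta+O(\zeta\delta)$, we conclude that \emph{for every $\delta>\delta_*$, as $T\to0$,}
\begin{equation}
\rho_c(T)=e^{-\beta\delta}\Big[1+O\big((\beta\delta)^2e^{-\beta(\delta-\delta_*)/4}\big)\Big].\label{Tc}
\end{equation}
Equivalently, $k_BT_c\simeq\delta/\ln(1/\rho)$. For $U=0$ this law follows from the solution of Eastham and Littlewood~\cite{Eastham}. Equation~(\ref{Tc}) shows that it survives, with the same prefactor, for every attraction below the threshold. It differs from the estimate of Ref.~\cite{BS} because the thermal population consists of dark excitons, which a count of Bogoliubov phonons omits.

The same tools decide the order of the ground-state transition in the Dicke-Ising model,
\[
\omega a^\dagger a+\frac\lambda{\sqrt M}(a+a^\dagger)\sum_i\sigma_i-\epsilon\sum_i\sigma_i^z-\sum_{i<j}I_{ij}\sigma_i^z\sigma_j^z ,
\]
with $\epsilon>0$ and finite-range couplings $I_r\ge0$ on a Bravais lattice of any dimension. With $\sigma_i^z=1-2n_i$, its matter part is $H_d(0)$ up to a constant, where $U_r=4I_r$ and $d=2\epsilon+2\sum_rI_r$. Let $e_d(h)$ be the ground-state energy of $H_d(h)$ per site as $M\to\infty$. The order parameter minimizes $e_d(h)+\omega h^2/4\lambda^2$~\cite{RomanRoche,Hormann}. Since $e_d(h)\le-h^2/d+h^4/d^3$, it is nonzero for $\lambda^2>\lambda_c^2=\omega d/4$.

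Suppose $d\ge\delta_*$. Equation~(\ref{key}) with $\alpha=h/d$ gives $H_d(h)+Mh^2/d\ge dS$. The operator $b_i-K_i$ acts on a fixed finite number of sites and lowers $N_x$, so it is nilpotent. Hence $B_i-K_i$ is invertible for $h\ne0$, with an inverse bounded independently of $M$, and $e_d(h)>-h^2/d$ strictly. It follows that $h=0$ is the only minimizer for $\lambda\le\lambda_c$. As $\lambda$ falls to $\lambda_c$, the minimizers stay bounded and every limit point is a minimizer at $\lambda_c$, so they tend to zero.

Suppose instead $d<\delta_*$. The block states give $e_d(h)<-h^2/d$ for some $h$, so the transition occurs below $\lambda_c$. To see that it is a jump, note that $dN_x-V\ge2\epsilon N_x$ and that the ground-state energy is not positive. Thus $2\epsilon\langle n_i\rangle\le h\langle\sigma_i\rangle\le2h\langle n_i\rangle^{1/2}$, or $\langle n_i\rangle\le h^2/\epsilon^2$. The Cauchy-Schwarz inequality also gives $\langle n_j\sigma_i\rangle\le2\langle n_i\rangle$. Integrating Eq.~(\ref{ward}) at $T=0$ yields $e_d(h)\ge-h^2/d-O(h^3)$, which excludes small nonzero minimizers when $\lambda$ stays below $\lambda_c$ by a fixed amount. \emph{The transition is therefore continuous if and only if}
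\begin{equation}
\sum_r\frac{I_r}{\epsilon+\sum_{r'}I_{r'}-I_r}\le1.\label{DI}
\end{equation}
For nearest neighbors this is $\epsilon\ge I$. It proves that the tricritical point of Refs.~\cite{Koziol,Hormann} is the true end of the continuous line, with no earlier jump anywhere along that line.

For an anthracene layer we model the six closest molecules as equivalent neighbors, with $\ell=6$~\AA. We take $\hbar\omega_0=3.1$~eV and refractive index $\eta=\sqrt{2.99}$ as in Ref.~\cite{BS}, and an illustrative Rabi splitting of $200$~meV at resonance. For $\omega_k^2=\omega_0^2+c^2k^2/\eta^2$, the ratio in Eq.~(\ref{tau}) is largest at $k=2/\ell$, which gives $\tau<6\times10^{-4}$. For localized excitons the critical binding energy is then $\hbar\Omega/7=28.6$~meV. Unlike the zero of the bare exciton scattering length, this threshold moves with the cavity. The value $\varepsilon_B=100~{\rm cm}^{-1}$ quoted in Ref.~\cite{BS} gives $\delta_*=43$~meV and reduces $g_{pp}$ by $40\%$. The same film becomes unstable if the Rabi splitting is lowered below $87$~meV, or if the cavity is tuned more than about $190$~meV above the exciton. The leading term of Eq.~(\ref{Tc}) gives $\rho_c\approx2\%$ at $300$~K. This last figure is only indicative, since our error bound is not small at that temperature.

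In conclusion, the competition between saturation and biexciton attraction is decided at all densities by one number, $\delta_*$, computed from the molecular pair energies. A polariton lying deeper than $\delta_*$ below the exciton forms a stable condensate, and a shallower one binds. The threshold is exact for localized excitons in a single mode, and Eqs.~(\ref{main}) and (\ref{hop}) bound the effects of photon and exciton dispersion. We have not proved that the two-body threshold remains exact when $J>0$. Equation~(\ref{Tc}) concerns a single mode, whereas an infinite film can have only quasi-long-range order at $T>0$~\cite{Hohenberg,Keeling}. Vibronic coupling and cavity loss lie outside the model. Within it, sweeping the detuning through $\delta=\delta_*$ changes the sign of the polariton interaction, which offers a way to measure the biexciton attraction in polyacene and $J$-aggregate films.

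\end{document}
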